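\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\val}{\mathsf{Val}}
\newcommand{\blp}{\mathrm{BLP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fhom}{\rightarrow_f}
\newcommand{\Qnn}{\mathbb{Q}_{\geq 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Linear Programming for Valued CSPs: A Short Proof]{The Power of Linear Programming for Valued CSPs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thapper and \v{Z}ivn\'y determined the valued constraint languages on which the
\emph{basic linear programming relaxation} is exact. They are the languages with
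symmetric fractional polymorphisms of all arities, and it is enough that the
supports of fractional polymorphisms \emph{generate} symmetric operations of all
arities.

We give a short, self-contained proof of this theorem, for finite-valued and
general-valued languages at once. The hard step of earlier proofs, a
construction of symmetric fractional polymorphisms, is replaced by one
observation: a symmetric operation, applied to the list of \emph{all} optimal
solutions of an instance, returns an optimal solution that has the symmetries of
the instance. We also repair a step of the original proof that concerns repeated
variables, and thereby answer a question of Barto and Butti.
\end{abstract}

\maketitle

\section{Introduction}

In a valued constraint satisfaction problem (VCSP) one assigns values from a
finite domain to variables so as to minimise a weighted sum of cost functions,
each taken from a fixed language. The basic linear programming relaxation (BLP)
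replaces values by probability distributions that need only be locally
consistent. Thapper and \v{Z}ivn\'y~\cite{TZ12} described, in terms of
fractional polymorphisms~\cite{CCJ06}, the languages for which nothing is lost
in this replacement. Among them are the submodular languages on any finite
lattice and the $k$-submodular languages.

Most of the work in~\cite{TZ12} goes into the condition that is used in these
applications. One is given fractional polymorphisms whose supports merely
generate symmetric operations. From them one builds, by growing and pruning a
tree of fractional operations, a fractional polymorphism that is supported on
symmetric operations alone. This is then used to round the linear program.

\myparagraph{Contribution}
We prove the full characterisation (Theorems~\ref{thm:main}
and~\ref{thm:general}) without that construction. A solution of the linear
program with denominator $m$ gives an instance whose solutions are the $m$-ary
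operations, and whose objective is unchanged when their arguments are permuted.
Combining all its optimal solutions by a symmetric operation gives a symmetric
optimal solution, and this one operation rounds the linear program. The argument
(Theorem~\ref{thm:forward}) takes the place of both the construction and the
rounding step. No fractional polymorphism is ever composed or reweighted. The
symmetric fractional polymorphisms come at the end, from the single use of
Farkas' Lemma that the converse direction needs anyway.

The relaxation of~\cite{TZ12} requires a variable that is repeated in a
constraint to take the same value at each occurrence. The proof of the converse
given there does not take this into account (Example~\ref{ex:loop}). We close
the gap by a pigeonhole argument (Theorem~\ref{thm:back}). That argument can be
skipped altogether for the slightly weaker relaxation used in~\cite{KTZ15}. It
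shows that the two relaxations solve the same general-valued languages, which
answers a question from~\cite[Section~6]{BB22}.

\myparagraph{Related work}
Kolmogorov~\cite{Kol13} noted that the tree can be replaced by an extremal
argument, in which one maximises the weight that a fractional polymorphism puts
on a target set. The journal version by Kolmogorov, Thapper and
\v{Z}ivn\'y~\cite{KTZ15} isolates the construction as an Expansion Lemma. Both
still work by moving weight between operations. Barto and Butti~\cite{BB22} give
a streamlined proof that the weaker relaxation is exact if and only if there are
symmetric fractional polymorphisms of all arities; that proof does not treat the
condition on generated operations.

Our preliminary lemmas are known, and we prove them for completeness.
Proposition~\ref{prop:dual} is from~\cite[Section~3]{BB22}, and its proof goes
back to~\cite{TZ12}. Lemma~\ref{lem:closed} is the easy half
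of~\cite[Lemma~2.9]{TZ17}. The multiset-structure and
Lemmas~\ref{lem:multiset} and~\ref{lem:lp} come from~\cite{TZ12}, following
Kun et al.~\cite{Kun12}. Realising a fractional solution as an integral solution
on permuted copies of an instance is familiar from graph covers~\cite{VK05} and
from the decomposition theorems of~\cite{BD21,BB22}. That a symmetric operation
turns a permutation-closed list of operations into a symmetric one is already
used in~\cite{TZ12}; our point is to take for this list the optimal solutions of
a single instance. Finally, copying variables to remove repetitions is a
standard device for CSPs, where the two relaxations were known to have equal
power~\cite{BD21}.

\section{Preliminaries}

Fix a finite signature $\tau$ of function symbols with positive arities. A
\emph{valued structure} $B$ has a finite non-empty domain $D(B)$ and, for each
$k$-ary $f\in\tau$, a function $f^B:D(B)^k\to\Qnn\cup\{\infty\}$. It is
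\emph{finite-valued} if $\infty$ does not occur. We put $0\cdot\infty=0$.
Throughout, $A$ is a valued structure with domain $D$, not necessarily
finite-valued.

An \emph{instance} is a finite-valued structure $I$, and the elements of $X=D(I)$
are its \emph{variables}. Its \emph{constraints} are the pairs $c=(f,\bar x)$ of
positive weight $w_c=f^I(\bar x)$. We always write $\bar x=(x_1,\dots,x_k)$, and
$\{\bar x\}$ for the set of these variables. A \emph{solution} to $I$ in $B$ is
any map $h:X\to D(B)$. Its \emph{measure} is
\[
\val_B(I,h)=\sum_{c=(f,\bar x)} w_c\, f^B(h(\bar x)),
\]
and $\opt_B(I)$ is the least measure of a solution. VCSP$(A)$ is the problem of
minimising $\val_A(I,\cdot)$. Every non-negative rational combination of terms
$f^A(h(\bar x))$ is the measure of an instance, and we shall specify instances
in this way.

\subsection{Fractional Homomorphisms}

We write $B\fhom A$ if there is a \emph{fractional homomorphism} from $B$ to
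$A$, that is, a rational probability distribution $\omega$ on the maps
$g:D(B)\to D$ with
\begin{equation}\label{eq:fhom}
\sum_g \omega(g) f^A(g(\bar b))\le f^B(\bar b)
\qquad\text{for all $f\in\tau$ and all tuples $\bar b$.}
\end{equation}

The only outside result we use, besides the existence of rational optima of
linear programs, is Ville's form of Farkas' Lemma~\cite[Chapter~7]{Sch86}:
\emph{if $M$ is a rational matrix and no rational probability vector $\omega$
satisfies $M\omega\le0$, then there is a rational $y\ge0$ such that every entry
of $y^TM$ is positive.}

\begin{proposition}\label{prop:dual}
If $\opt_A(I)\le\opt_B(I)$ for every instance $I$, then $B\fhom A$.
\end{proposition}

\begin{proof}
Let $C$ be the set of pairs $(f,\bar b)$ with $f^B(\bar b)<\infty$; only these
matter in~\eqref{eq:fhom}. Let $G$ be the set of maps $g$ with
$f^A(g(\bar b))<\infty$ for all $(f,\bar b)\in C$. If no distribution on $G$
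satisfies~\eqref{eq:fhom}, then Farkas' Lemma gives $y\in\Qnn^C$ with
\[
\sum_{(f,\bar b)\in C} y(f,\bar b)\,\bigl(f^A(g(\bar b))-f^B(\bar b)\bigr)>0
\qquad\text{for all $g\in G$.}
\]
These are finitely many strict inequalities, so we may take all entries of $y$
positive. Let $I$ have variables $D(B)$, constraints $C$ and weights $y$. The
identity map has a finite measure $v$ in $B$. In $A$, the maps in $G$ have
measure greater than $v$ and all other maps have infinite measure. Thus
$\opt_A(I)>\opt_B(I)$, a contradiction.
\end{proof}

\subsection{Fractional Polymorphisms}

Let $f\in\tau$ be $k$-ary and let $T$ be a $k\times m$ matrix over $D$. We write
$\bar f(T)$ for the average of $f^A$ over the $m$ columns of $T$. For an
operation $g:D^m\to D$, we write $g(T)\in D^k$ for the result of applying $g$ to
each row. An $m$-ary \emph{fractional polymorphism} of $A$ is a rational
probability distribution $\omega$ on the $m$-ary operations with
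\begin{equation}\label{eq:fpol}
\sum_g\omega(g)f^A(g(T))\le \bar f(T)\qquad\text{for all $f\in\tau$ and all $T$.}
\end{equation}
Its \emph{support} $\supp(\omega)$ is the set of operations of positive
probability.

For $\pi\in S_m$, put $g^\pi(a_1,\dots,a_m)=g(a_{\pi(1)},\dots,a_{\pi(m)})$. We
call $g$ \emph{symmetric} if $g^\pi=g$ for all $\pi$, and we call $\omega$
\emph{totally symmetric} if its support consists of symmetric operations. Given
an $n$-ary operation $s$ and maps $h_1,\dots,h_n$ from a common set to $D$, the
\emph{superposition} $s[h_1,\dots,h_n]$ is the map
$x\mapsto s(h_1(x),\dots,h_n(x))$. A set of operations \emph{generates} those
operations that can be built from it and the projections by repeated
superposition.

\begin{lemma}\label{lem:closed}
Let $\omega$ be a fractional polymorphism of $A$, and let $s$ be an $n$-ary
operation generated by $\supp(\omega)$. If $h_1,\dots,h_n$ are optimal solutions
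to an instance $I$ in $A$, then so is $s[h_1,\dots,h_n]$.
\end{lemma}

\begin{proof}
The property holds for projections and is preserved by superposition, so we may
assume that $s\in\supp(\omega)$. We may also assume that $\opt_A(I)<\infty$,
since otherwise every solution is optimal. For each constraint $(f,\bar x)$,
apply~\eqref{eq:fpol} to the matrix with columns
$h_1(\bar x),\dots,h_n(\bar x)$. The weighted sum of these inequalities is
\[
\sum_g\omega(g)\,\val_A(I,g[h_1,\dots,h_n])\le\opt_A(I).
\]
No measure is below $\opt_A(I)$, so $g[h_1,\dots,h_n]$ is optimal whenever
$\omega(g)>0$.
\end{proof}

\subsection{The Multiset-Structure $P^m(A)$}

Write $[\bar t]$ for the multiset of entries of a tuple $\bar t$, and $[T]$ for
the tuple of the multisets of the rows of a matrix $T$. The elements of the
valued structure $P^m(A)$ are the multisets of size $m$ over $D$, and its cost
functions are
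\begin{equation}\label{eq:pm}
f^{P^m(A)}(\bar\alpha)=\min\{\bar f(T) : [T]=\bar\alpha\}.
\end{equation}
A symmetric $m$-ary operation is the same thing as a map from these multisets to
$D$. We identify the two, so that $g(T)=g([T])$ when $g$ is symmetric.

\begin{lemma}\label{lem:multiset}
The fractional homomorphisms from $P^m(A)$ to $A$ are exactly the $m$-ary
totally symmetric fractional polymorphisms of $A$.
\end{lemma}

\begin{proof}
Let $\omega$ be a distribution on symmetric operations. The
inequalities~\eqref{eq:fpol} with $[T]=\bar\alpha$ share the left-hand side
$\sum_g\omega(g)f^A(g(\bar\alpha))$, and their least right-hand side is
$f^{P^m(A)}(\bar\alpha)$. Together they are therefore equivalent
to~\eqref{eq:fhom} for $B=P^m(A)$ and $\bar b=\bar\alpha$.
\end{proof}

\section{Basic Linear Programming Relaxation}

A feasible point of BLP for an instance $I$ consists of a probability
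distribution $\mu_x$ on $D$ for each variable $x$, and a probability
distribution $\lambda_c$ on the maps $\sigma:\{\bar x\}\to D$ for each
constraint $c=(f,\bar x)$. The marginal of $\lambda_c$ at each $x\in\{\bar x\}$
is required to be $\mu_x$. We let $\blp(I,A)$ be the minimum, over feasible
points, of
\begin{equation}\label{eq:blp}
\sum_{c=(f,\bar x)} w_c\sum_{\sigma}\lambda_c(\sigma)\,f^A(\sigma(\bar x)).
\end{equation}
This is the program of~\cite[Section~3]{TZ12} with its terms of weight zero left
out, which does not affect the optimum. Point masses show that
$\blp(I,A)\le\opt_A(I)$. We say that BLP \emph{solves} VCSP$(A)$ if equality
holds for all $I$.

Call $I$ \emph{repetition-free} if the variables $x_1,\dots,x_k$ are distinct in
each of its constraints, and put
\[
L(I)=\inf_{m>1}\opt_{P^m(A)}(I).
\]

\begin{lemma}\label{lem:lp}
We have $L(I)\le\blp(I,A)$, with equality if $I$ is repetition-free.
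\end{lemma}

\begin{proof}
Suppose that $\blp(I,A)$ is finite. Fixing $\lambda_c(\sigma)=0$ wherever the
cost is infinite leaves a rational linear program, so there is an optimal point
with a common denominator $m>1$. Let $\nu(x)$ be the multiset that contains each
$a\in D$ exactly $m\mu_x(a)$ times. For a constraint $c=(f,\bar x)$, let $T_c$
have $m\lambda_c(\sigma)$ columns equal to $\sigma(\bar x)$, for each $\sigma$.
The marginal conditions say that $[T_c]=\nu(\bar x)$, and~\eqref{eq:blp} equals
$\sum_c w_c\bar f(T_c)$. Hence $\val_{P^m(A)}(I,\nu)\le\blp(I,A)$.

Conversely, let $I$ be repetition-free and let $\nu$ be a solution in $P^m(A)$.
For each constraint choose $T_c$ attaining the minimum in~\eqref{eq:pm} for
$\nu(\bar x)$. As $x_1,\dots,x_k$ are distinct, each column of $T_c$ defines a
map $\{\bar x\}\to D$. Let $\lambda_c$ be the distribution of a uniformly random
column of $T_c$, and $\mu_x$ that of a uniformly random member of $\nu(x)$. This
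is a feasible point of value $\val_{P^m(A)}(I,\nu)$.
\end{proof}

\begin{example}\label{ex:loop}
The inequality can be strict. Let $D=\{0,1\}$, and let $f^A(a,b)$ be $1$ if
$a=b$ and $0$ otherwise. If $I$ has the single constraint $(f,(x,x))$, of weight
$1$, then $\blp(I,A)=1$, whereas $x\mapsto[0,1]$ has measure $0$ in $P^2(A)$.
In~\cite[Appendix~B]{TZ12} the second half of the proof above is applied to an
instance that need not be repetition-free. Theorem~\ref{thm:back} below supplies
the missing step.
\end{example}

\section{Characterisation}

For finite-valued $A$, the following is~\cite[Theorem~4.1]{TZ12}.

\begin{theorem}[Main]\label{thm:main}
For a valued structure $A$ over a finite signature, the following are
equivalent.
\begin{enumerate}[(i)]
\item BLP solves VCSP$(A)$.
\item $P^m(A)\fhom A$ for all $m>1$.
\item $A$ has totally symmetric fractional polymorphisms of all arities $m>1$.
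\item For each $n>1$, some symmetric $n$-ary operation is generated by the
support of a fractional polymorphism of $A$.
\end{enumerate}
\end{theorem}

The proof passes through a fifth condition:
\begin{equation}\tag{$*$}\label{eq:star}
\opt_A(I)\le L(I)\qquad\text{for every instance $I$.}
\end{equation}
It implies (i) by Lemma~\ref{lem:lp}, and it implies (ii) by
Proposition~\ref{prop:dual}. Lemma~\ref{lem:multiset} gives
(ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is immediate. It therefore
suffices to derive \eqref{eq:star} from (iv) and from (i). The first of these is
the heart of the matter.

\begin{theorem}\label{thm:forward}
Condition \textup{(iv)} implies \eqref{eq:star}.
\end{theorem}

\begin{proof}
Let $\nu$ be a solution to $I$ in $P^m(A)$. For each constraint $c=(f,\bar x)$,
choose $T_c$ attaining the minimum in~\eqref{eq:pm} for $\nu(\bar x)$. For
$g:D^m\to D$, define
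\[
\Phi(g)=\frac1{m!}\sum_{\pi\in S_m}\ \sum_{c=(f,\bar x)} w_c\,f^A(g^\pi(T_c)).
\]
Each term applies $f^A$ to the values of $g$ at $k$ fixed points of $D^m$. So
$\Phi$ is the measure of an instance with variable set $D^m$. It has three
properties.
\begin{enumerate}[(a)]
\item $\Phi(g^\rho)=\Phi(g)$ for all $\rho\in S_m$, since we average over $S_m$.
\item If $g$ is symmetric, then $g^\pi(T_c)=g(\nu(\bar x))$, and so
$\Phi(g)=\val_A(I,g\circ\nu)$.
\item If $e$ is a projection, then $e^\pi(T_c)$ runs through the columns of
$T_c$ equally often, and so $\Phi(e)=\val_{P^m(A)}(I,\nu)$.
\end{enumerate}

List all minimisers of $\Phi$, without repetition, as $g_1,\dots,g_n$. Let $s$
be a symmetric $n$-ary operation given by (iv), or the identity if $n=1$, and put
$g=s[g_1,\dots,g_n]$. By Lemma~\ref{lem:closed}, $g$ minimises $\Phi$. By (a),
each $\rho\in S_m$ permutes the list, so
\[
g^\rho=s[g_1^\rho,\dots,g_n^\rho]=s[g_1,\dots,g_n]=g.
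\]
Thus $g$ is symmetric, and (b) and (c) give
\[
\opt_A(I)\le\val_A(I,g\circ\nu)=\Phi(g)\le\Phi(e)=\val_{P^m(A)}(I,\nu).\qedhere
\]
\end{proof}

Under (i), Lemma~\ref{lem:lp} already gives $\opt_A(I)=L(I)$ for repetition-free
instances. We reduce to this case by taking many copies of each variable.

\begin{theorem}\label{thm:back}
Condition \textup{(i)} implies \eqref{eq:star}.
\end{theorem}

\begin{proof}
We may assume that $L(I)<\infty$. Let $r>1$ be at least the arity of every
symbol in $\tau$. For $h_1,\dots,h_r:X\to D$, and with the subscripts of $h$ read
modulo $r$, put
\[
F(h_1,\dots,h_r)=\sum_{c=(f,\bar x)} w_c\cdot\frac1r\sum_{i=1}^r
f^A(h_{i+1}(x_1),\dots,h_{i+k}(x_k)).
\]
Let $\nu(x)=[h_1(x),\dots,h_r(x)]$. The $r$ tuples in the inner sum are the
columns of a matrix $T$ with $[T]=\nu(\bar x)$. Hence
\begin{equation}\label{eq:lower}
F(h_1,\dots,h_r)\ge\val_{P^r(A)}(I,\nu)\ge L(I).
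\end{equation}

Let $N=r|D|^{|X|}$, and view a map $X\times\{1,\dots,N\}\to D$ as a list
$h_1,\dots,h_N$ of maps $X\to D$. Let $J$ be the instance whose measure is the
average of $F(h_{j_1},\dots,h_{j_r})$ over all $1\le j_1<\dots<j_r\le N$. In $J$,
the weight of each constraint $(f,\bar x)$ of $I$ is spread over constraints
$(f,((x_1,d_1),\dots,(x_k,d_k)))$ with $d_1,\dots,d_k$ distinct. So $J$ is
repetition-free. Moreover $L(J)\le L(I)$, because a solution to $I$ in $P^m(A)$
keeps its measure when it is used on all $N$ copies of $X$. By (i) and
Lemma~\ref{lem:lp},
\[
\opt_A(J)=\blp(J,A)=L(J)\le L(I).
\]

Take an optimal solution $h_1,\dots,h_N$ to $J$. The numbers
$F(h_{j_1},\dots,h_{j_r})$ have average at most $L(I)$, so by~\eqref{eq:lower}
they all equal $L(I)$. By the choice of $N$, some map $h$ occurs at least $r$
times in the list. Then $\val_A(I,h)=F(h,\dots,h)=L(I)$.
\end{proof}

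This completes the proof of Theorem~\ref{thm:main}.

\section{General-valued Structures}

Infinite costs have been allowed throughout. For such costs, however,
\cite[Theorem~5.1]{TZ12} is stated for an algorithm BLP$_g$ that first enforces
arc consistency. It starts with $D_x=D$ for every variable $x$. It then
repeatedly deletes a value $a$ from $D_x$ if some constraint $(f,\bar x)$ with
$x\in\{\bar x\}$ admits no $\sigma$ such that $\sigma(x)=a$,
$f^A(\sigma(\bar x))<\infty$, and $\sigma(y)\in D_y$ for all $y\in\{\bar x\}$.
Finally it minimises~\eqref{eq:blp} with each $\mu_x$ supported on $D_x$,
returning $\infty$ if there is no such feasible point.

\begin{theorem}\label{thm:general}
BLP$_g$ solves VCSP$(A)$ if and only if $A$ satisfies the conditions of
Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Consider a feasible point of BLP of finite value. Suppose that $\mu_x(a)>0$ and
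that $c$ is a constraint containing $x$. Then $\lambda_c(\sigma)>0$ for some
$\sigma$ with $\sigma(x)=a$. This $\sigma$ has finite cost, and
$\mu_y(\sigma(y))>0$ for every variable $y$ of $c$. By induction on the
deletions, no value in the support of any $\mu_x$ is ever deleted. So BLP$_g$
always returns $\blp(I,A)$.
\end{proof}

Let BLP$^\circ$ be the relaxation in which $\lambda_c$ is a distribution on all
of $D^k$, with $j$th marginal $\mu_{x_j}$. This is the program called BLP
in~\cite{KTZ15,BB22}, while ours is called SA$^1$ in~\cite{BB22}. Barto and Butti
showed that the two differ in power for promise VCSPs, and asked whether they do
for general-valued VCSPs.

\begin{corollary}
BLP$^\circ$ solves VCSP$(A)$ if and only if BLP does.
\end{corollary}

\begin{proof}
For BLP$^\circ$, both halves of the proof of Lemma~\ref{lem:lp} apply to every
instance, since any column may now receive positive probability. Its optimum is
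therefore $L(I)$, which is at most $\opt_A(I)$. So it solves VCSP$(A)$ exactly
when \eqref{eq:star} holds, and \eqref{eq:star} is equivalent to (i).
\end{proof}

The negative costs permitted in~\cite{BB22} make no difference, as adding a
constant to a cost function shifts all the optima equally.

\section{Tractable Valued Constraint Languages}

The criterion behind the main applications in~\cite{TZ12} now has a direct proof.

\begin{corollary}
If a semi-lattice operation $\wedge$ lies in the support of a fractional
polymorphism of $A$, then BLP solves VCSP$(A)$.
\end{corollary}

\begin{proof}
The operations $a_1\wedge\dots\wedge a_n$ are symmetric, so (iv) holds.
\end{proof}

This covers submodularity on a lattice, $k$-submodularity and weak
tree-submodularity. In these cases the operation $g$ that rounds the linear
program in Theorem~\ref{thm:forward} is simply the least minimiser of $\Phi$ in
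the semi-lattice order.

\section{Conclusions}

The exactness of BLP rests on one property of a language: its sets of optimal
solutions are closed under symmetric operations of all arities. Once an instance
has been symmetrised, that property rounds the linear program by itself, and
totally symmetric fractional polymorphisms follow by duality.

For finite-valued languages it is known that a binary totally symmetric
fractional polymorphism already suffices~\cite{Kol13,KTZ15}. That later
refinement is not part of the theorem proved here, and it would be interesting to
have an equally short proof of it.

\end{document}
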